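\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\sfo}{{\mathsf{o}}}
\newcommand{\sfw}{{\mathsf{w}}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
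\newcommand{\wh}{\circlearrowleft}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\SDer}{SDer}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Cyc}{Cyc}

\begin{document}

\title[Homology of derivations in every rank]{Homology of Lie algebras of derivations in every rank\\ and duality of wheeled operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an augmented operad $\calO$ and a vector space $V$ of large dimension, Dotsenko expressed the homology of the Lie algebra $\Der^+(\calO(V))$ with coefficients in mixed tensors through the wheeled bar construction of $\calO$. For weight graded operads of finite type, we remove the restriction on $\dim(V)$. In every rank, this homology is dual to the homology of a Lie algebra of derivations attached to the dual of the wheeled bar construction; the duality exchanges the rank with a power of the determinant. For example, the determinant occurs in the homology of the positive divergence-free derivations of the free Lie algebra of rank $n\ge2$ exactly when $n$ is a generalized pentagonal number. We also extend the stable theorem to all operads, augmented or not, with an optimal stable range.
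\end{abstract}

\maketitle

\section{Introduction}

\subsection{The stable theorem and its two restrictions}
Let $\calO$ be an augmented operad over a field $\kk$ of characteristic zero, and let $\Der^+(\calO(V))$ be the kernel of the projection $\Der(\calO(V))\to\gl(V)$. The main theorem of Dotsenko \cite[Th.~4.2]{D} concerns the spaces
\begin{equation}\label{eq:groups}
H_d\bigl(\Der^+(\calO(V)),\Hom(V^{\otimes p},V^{\otimes q})\bigr)^{\gl(V)} .
\end{equation}
It says that they stabilize, the range given by the proof being $\dim(V)>d+p$, and that their stable values form the coPROP completion of the homology of the wheeled bar construction $\mathsf{B}^\wh(\calO)$. The theorem of Loday, Quillen and Tsygan \cite{LQ,Ts} and the stability theorem of Fuchs \cite{Fu} are special cases. A companion result \cite[Th.~4.16]{D} treats the subalgebra $\SDer^+(\calO(V))$ of divergence-free derivations by means of the wheeled completion $\calO^\wh$.

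Two questions are left open. The first is what happens in a fixed rank. For an operad without unary operations other than the unit, the homology of weight $w$ is only detected when $p\ge w$, so a given rank is stable for finitely many weights only. New classes do occur outside this range, as Goncharova's calculation for vector fields on the line shows \cite{Go}. The second question, raised in \cite[Sec.~4.1]{D}, is what happens without an augmentation. We prove an exact formula for \eqref{eq:groups} in every rank, and a stable theorem for every operad.

\subsection{Homology in every rank}
A wheeled operad $\calU$ and a vector space $V$ define a dg Lie algebra $\frg_\calU(V)$. For $\calU=\calO$, with zero traces, this is $\Der^+(\calO(V))$. For $\calU=\calO^\wh$, it is the homotopy kernel of the divergence, which serves in \cite{D} as a model of $\SDer^+(\calO(V))$. We assume that $\calU$ is weight graded, with finite-dimensional components of positive weights. This holds for $\calO$ and $\calO^\wh$ whenever $\calO$ is generated by finitely many operations of arity at least two.

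The dual $\calD$ of $\mathsf{B}^\wh(\calU)$ is a dg wheeled operad, so it has Lie algebras of its own. These compute the unstable homology. In the statement, $\calD_\sfo(X)$ is the free $\calD$-algebra on $X$, the superscript $(w)$ is the weight, and a subscript $\det^k$ selects the isotypic component of the $k$-th power of the determinant.

\begin{itheorem}[Th.~\ref{th:main}]
Let $V=\kk^n$ and $X=s\kk^m$, where $m,n\ge1$, and let $\calS$ be the Schur functor of a finite-dimensional representation of a symmetric group. There is a natural map
\[
H^{(w)}_{mn-d}\bigl(\frg_\calD(X),\calS^*(\calD_\sfo(X))\bigr)_{\det^n}\longrightarrow
\Bigl(H^{(w)}_d\bigl(\frg_\calU(V),\calS(V)\bigr)_{\det^m}\Bigr)^* .
\]
It is an isomorphism if $w\le m+n$, if $d<n$, or if $d>w-m$.
\end{itheorem}

Every irreducible $GL(V)$-module has the form $\det^m\otimes\calS(V)^*$ for all large $m$. The theorem therefore covers \emph{every rank, degree, weight and isotypic component}. The bound $m+n$ is optimal. As in the stable theorem, the answer depends only on the quasi-isomorphism type of the wheeled bar construction, but now its wheeled cooperad structure is used in an essential way.

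For a binary Koszul wheeled operad, $\calD$ can be replaced by the Koszul dual $\calU^!$. Writing $A=\calU^!_\sfo(\kk^p)$, we obtain, for all $n,p\ge1$ and $d,q\ge0$,
\begin{multline}\label{eq:koszul}
\Bigl(H_d\bigl(\frg_\calU(V),\Hom(V^{\otimes p},V^{\otimes q})\bigr)^{\gl(V)}\Bigr)^*\\
\cong H_{p-q-d}\bigl(\frg_{\calU^!}(\kk^p),\,S^{n-1}(A)^{\otimes p}\otimes A^{\otimes q}\bigr)_{\det^n}.
\end{multline}
The Lie algebra on the right does not depend on $n$. For $\calU=\Lie^\wh$ it is the Lie algebra $L_1(p)$ of polynomial vector fields with zero $1$-jet at the origin. Thus the unstable homology of divergence-free derivations of free Lie algebras is Gelfand--Fuchs homology. In particular, Goncharova's theorem implies that, for $n\ge2$, the module $\det V$ occurs in $H_d(\SDer^+(\Lie(V)),\kk)$ if and only if $n=(3e^2\pm e)/2$ and $d=n-e$ for some $e\ge1$ (Corollary~\ref{cor:pentagon}).

\subsection{Operads without an augmentation}
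Without an augmentation, $V$ and $V^*$ are not modules over $\Der(\calO(V))$. We replace the tensor powers of $V$ by $\calN(V)$, where $\calN$ is a right $\calO$-module. We replace those of $V^*$ by the space $S(V^*\otimes Z)$ of distributions at the origin on the affine space of homomorphisms from $\calO(V)$ to an $\calO$-algebra $Z$. The answer involves the derived enveloping algebra $\LL U(Z)$ and the derived value $\LL\calN(Z)$ of $\calN$ on $Z$.

\begin{itheorem}[Th.~\ref{th:stable}]
Let $\calO$ be any operad, possibly with constants. If $\dim(V)>d+\dim(Z)$, then
\[
H_d\bigl(\Der(\calO(V)),S(V^*\otimes Z)\otimes\calN(V)\bigr)\cong
\Bigl(S\bigl(HC_{\bullet-1}(\LL U(Z))\bigr)\otimes H_\bullet(\LL\calN(Z))\Bigr)_d .
\]
This range is optimal for every $d$ and every finite value of $\dim(Z)$.
\end{itheorem}

Trivial algebras and modules over an augmented operad give back the coefficients of \cite{D}. The case $Z=0$ answers the second question in the stable range. As an application, we compute the stable homology of the Lie algebra of derivations with values in the ideal of relations of any finitely generated algebra (Corollary~\ref{cor:ideal}).

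\subsection{Related work}
Powell described the Chevalley--Eilenberg complexes in finite rank, and the graph complexes of arbitrary operads, in terms of modules over walled Brauer categories; see \cite{P2} and the references there. Our functor $\calC$ in Section~\ref{sec:universal} is a form of that description. The idea of passing from infinite to finite rank by resolving modules of covariants is due to Sam, Snowden and Weyman \cite{SSW,SS}. The Betti numbers in Lemma~\ref{lm:betti} are a standard case of such calculations, which go back to Lascoux \cite{La}; see also \cite{EH}. The new point is that the linear strand of this particular resolution produces the Chevalley--Eilenberg complex of the dual wheeled operad. A grafting differential of the same kind occurs in the aromatic bicomplex of numerical analysis \cite{LMMV,DL}.

\subsection*{Structure of the paper}
Section~\ref{sec:recoll} fixes the notation and states the results that we use. Section~\ref{sec:resolution} contains the commutative algebra and does not involve operads. The duality theorem and its applications are in Section~\ref{sec:duality}, and arbitrary operads are treated in Section~\ref{sec:stable}. Section~\ref{sec:discussion} explains what remains open.

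\section{Recollections}\label{sec:recoll}

Complexes are graded homologically unless stated otherwise, $s$ is the suspension, and all signs are given by the Koszul rule. We follow \cite{D} for species, operads and the derivative $\partial$ of a species. Symmetric groups are denoted $\Sigma_k$.

\subsection{Schur functors}
We write $\Sch_\lambda$ for the Schur functor of a partition $\lambda$, and $\lambda'$ for the conjugate partition. Thus $\Sch_\lambda(sA)=s^{|\lambda|}\Sch_{\lambda'}(A)$. We shall use the Cauchy formulas
\[
S(E\otimes F)=\bigoplus_\lambda\Sch_\lambda E\otimes\Sch_\lambda F,\qquad
\Lambda(E\otimes F)=\bigoplus_\lambda\Sch_\lambda E\otimes\Sch_{\lambda'}F .
\]
For integers $\lambda_1\ge\dots\ge\lambda_n$, we denote by $V_\lambda$ the irreducible $GL_n$-module of highest weight $\lambda$, and put $|\lambda|=\sum\lambda_i$.

\subsection{Wheeled operads and their Lie algebras}\label{sec:wheeled}
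Wheeled operads were introduced in \cite{MMS,Me}. We use the definition of \cite[Sec.~3.2]{D} in the augmented case, and omit the trace of the unit. Thus a wheeled operad $\calU$ consists of an augmented operad $\calU_\sfo$, a right $\calU_\sfo$-module $\calU_\sfw$, and a trace $\partial(\overline{\calU}_\sfo)\to\calU_\sfw$, which is a map of right modules that kills commutators. An augmented operad $\calO$ gives two examples: $\calO$ itself, with zero wheeled part, and $\calO^\wh$, whose wheeled part is the commutator quotient of $\partial(\overline{\calO})$.

We call $\calU$ \emph{weight graded} if $\overline{\calU}_\sfo$ and $\calU_\sfw$ are graded by positive integers, compatibly with the structure maps, and each weight component has finite total dimension. It is \emph{graded by arity} if moreover $\overline{\calU}_\sfo(k)$ has weight $k-1$ and $\calU_\sfw(k)$ has weight $k$.

For a finite-dimensional space $V$, put
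\[
\frg_\calU(V)=\bigl(V^*\otimes\overline{\calU}_\sfo(V)\bigr)\oplus s^{-1}\calU_\sfw(V).
\]
This is the semidirect product of $\Der^+(\calU_\sfo(V))$ with a module. We equip it with the differential given by the divergence, which contracts $V^*$ with each factor $V$ in turn and applies the trace. The divergence is a $1$-cocycle (\cite{P1}, \cite[Prop.~3.4]{D}), so we get a dg Lie algebra. It acts on $\calN(V)$ for every right $\calU_\sfo$-module $\calN$, and the Chevalley--Eilenberg complex is
\begin{equation}\label{eq:CE}
C_\bullet(\frg_\calU(V),\calN(V))=S\bigl(sV^*\otimes\overline{\calU}_\sfo(V)\bigr)\otimes S\bigl(\calU_\sfw(V)\bigr)\otimes\calN(V).
\end{equation}
Its differential is a sum over all pairs consisting of a tensor factor $sV^*$ and a tensor factor $V$. Each term contracts the pair and applies the relevant structure map: a partial composition, a module action, or the trace.

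All this makes sense for a graded space $V$ and a dg wheeled operad, whose differential is then added. Consider a morphism of weight graded dg wheeled operads and modules that induces quasi-isomorphisms on $\calU_\sfo(V)$, $\calU_\sfw(V)$ and $\calN(V)$. It induces a quasi-isomorphism of the complexes \eqref{eq:CE}, as one sees by filtering them by the number of factors $sV^*$.

\subsection{The dual of a wheeled operad}\label{sec:dual}
Let $\calU$ be a weight graded wheeled operad concentrated in degree zero. Its \emph{dual} $\calD$ is the weightwise linear dual of $\mathsf{B}^\wh(\calU)$. It is the free wheeled operad generated by vertices with one output, labelled by $(s\overline{\calU}_\sfo)^*$, and vertices with no output, labelled by $\calU_\sfw^*$. Thus $\calD_\sfo$ is spanned by rooted trees, and $\calD_\sfw$ is spanned by wheels and by trees that end in a vertex with no output. The differential acts on one vertex at a time, by the transposes of the structure maps of $\calU$. It either splits a vertex into two vertices joined by an edge, or replaces a vertex with no output by a vertex with a loop.

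In weight $w$, the complex $\calD$ lives in degrees $\ge-w$. Let $\calD^{\mathrm{diag}}$ be the sum over $w$ of its homology groups of weight $w$ and degree $-w$. The projection $\calD\to\calD^{\mathrm{diag}}$ is a morphism of dg wheeled operads, and $\calU$ is called \emph{Koszul} if it is a quasi-isomorphism. If $\calU$ is graded by arity, operadic suspension turns $\calD^{\mathrm{diag}}$ into a wheeled operad $\calU^!$ concentrated in degree zero, with
\begin{equation}\label{eq:shift}
\calD^{\mathrm{diag}}_\sfo(s\kk^m)=s\,\calU^!_\sfo(\kk^m),\qquad
\frg_{\calD^{\mathrm{diag}}}(s\kk^m)\cong\frg_{\calU^!}(\kk^m).
\end{equation}

\subsection{Syzygies and Grassmannians}\label{sec:bott}
Let $0\to\calR\to E\to\calQ\to0$ be the tautological sequence on the Grassmannian of rank $n$ quotients of a space $E$. We need two classical results.

The first is Bott's theorem \cite[Sec.~4.1]{We}. Let $\gamma=(\alpha_1,\dots,\alpha_n,\nu_1,\nu_2,\dots)$, where $\alpha$ and $\nu$ are partitions. If two of the numbers $\gamma_k-k$ coincide, the bundle $\Sch_\alpha\calQ\otimes\Sch_\nu\calR$ has no cohomology. Otherwise its cohomology is concentrated in one degree, namely the number of pairs $k<l$ with $\gamma_k-k<\gamma_l-l$. There it equals $\Sch_\beta E$, where $(\beta_k-k)$ is the decreasing rearrangement of $(\gamma_k-k)$.

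The second is the geometric method for syzygies (\cite[Th.~5.1.2]{We}, \cite[Prop.~2.1]{SSW}). Let $F$ be a vector space and $\mathcal{L}$ a homogeneous line bundle. Suppose that $\mathcal{L}\otimes S(\calQ\otimes F)$ has no higher cohomology, and let $L$ be its space of sections. Then, equivariantly,
\begin{equation}\label{eq:geometric}
\Tor_i^{S(E\otimes F)}(L,\kk)\cong\bigoplus_{j\ge0}H^j\bigl(\mathcal{L}\otimes\Lambda^{i+j}(\calR\otimes F)\bigr).
\end{equation}

\section{A resolution of the module of semi-invariants}\label{sec:resolution}

Fix $m,n\ge1$, and put $V=\kk^n$ and $X=s\kk^m$. Let $E$ and $F$ be vector spaces of the same finite dimension, greater than $n$. Put
\[
\sfA=S(E\otimes F),\qquad G=GL(E)\times GL(F).
\]
All our $\sfA$-modules are $G$-equivariant and polynomial as representations of $G$. In particular, they are graded by the \emph{$F$-degree}.

\subsection{The module and its Betti numbers}
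We view
\[
R=S(E\otimes V^*\oplus F\otimes V)
\]
as the algebra of polynomial functions of two linear maps $u\colon E\to V$ and $v\colon F\to V^*$. It is an $\sfA$-algebra, in which $e\otimes f$ acts by the function $\langle u(e),v(f)\rangle$. Let $L\subset R$ be the $\sfA$-submodule of functions satisfying
\[
\phi(gu,gv)=\det(g)^m\phi(u,v),\qquad g\in GL(V).
\]
By the Cauchy formula,
\begin{equation}\label{eq:L}
L\cong\bigoplus_{\mu_1\ge\dots\ge\mu_n\ge0}\Sch_{(\mu_1+m,\dots,\mu_n+m)}E\otimes\Sch_\mu F .
\end{equation}

\begin{lemma}\label{lm:betti}
We have $\Tor^\sfA_i(L,\kk)=T_i\oplus T_i'$, where
\[
T_i=\bigoplus_{|\nu|=i,\ \nu_1\le m}\Sch_{(m^n,\nu)}E\otimes\Sch_{\nu'}F .
\]
The space $T_i'$ vanishes for $i\le m$, and is concentrated in $F$-degrees at least $i+n$.
\end{lemma}

\begin{proof}
The pairs $(u,v)$ with $u$ surjective form an open set whose complement has codimension at least two. This open set is a principal $GL(V)$-bundle over the total space of $(\calQ\otimes F)^*$. Hence $L$ is the module of sections of $(\det\calQ)^m\otimes S(\calQ\otimes F)$. This bundle has no higher cohomology, by the Cauchy formula and Bott's theorem. So \eqref{eq:geometric} gives
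\[
\Tor^\sfA_i(L,\kk)=\bigoplus_\nu H^{|\nu|-i}\bigl((\det\calQ)^m\otimes\Sch_\nu\calR\bigr)\otimes\Sch_{\nu'}F .
\]
For $\gamma=(m^n,\nu)$, the first $n$ numbers $\gamma_k-k$ fill the interval $[m-n,m-1]$, and the others are $\nu_l-l-n$. Thus $\nu$ contributes only if every $l$ satisfies either $\nu_l-l\le m-1$ or $\nu_l-l\ge m+n$. If $r$ indices satisfy the second inequality, the cohomology is in degree $rn$. The case $r=0$ means $\nu_1\le m$ and gives $T_i$. If $r\ge1$, then $|\nu|\ge r(m+n+r)$. Therefore $i=|\nu|-rn\ge m+1$, and the $F$-degree is $|\nu|\ge i+n$.
\end{proof}

\subsection{The linear strand}
Consider the graded commutative algebra
\[
\widetilde K=\sfA\otimes S(E\otimes X)\otimes S(F\otimes sX^*).
\]
Bases of $E$, $F$ and $\kk^m$ give generators $z_{ab}$, $\theta_{ac}$ and $\eta_{bc}$ of its three factors. The $\theta_{ac}$ have degree one and the others have degree zero. The operator
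\[
\Delta=\sum_{a,b,c}z_{ab}\,\frac{\partial}{\partial\theta_{ac}}\frac{\partial}{\partial\eta_{bc}}
\]
is $\sfA$-linear, commutes with $G\times GL_m$, and squares to zero. Let $K$ be the $\det^n$-isotypic component of $\widetilde K$ for $GL_m$, with the degree shifted down by $mn$. Then $K_i=\sfA\otimes J_i$, where
\[
J_i=\Bigl(\Lambda^{mn+i}(E\otimes\kk^m)\otimes S^i\bigl(F\otimes(\kk^m)^*\bigr)\Bigr)_{\det^n}.
\]
The module $\Sch_{\alpha'}(\kk^m)\otimes\Sch_\beta(\kk^m)^*$ contains $\det^n$ exactly when $\beta$ has at most $m$ rows and $\alpha=(m^n,\beta')$, and then it contains it once. By the Cauchy formulas, $J_i\cong T_i$ as $G$-modules.

\begin{lemma}\label{lm:injective}
For $i\ge1$, the restriction of $\Delta$ to $J_i$ is injective.
\end{lemma}

\begin{proof}
We may assume that $\kk=\mathbb{Q}$. Put $W=\mathbb{Q}^m$ and regard an element of $J_i$ as a tensor in $(E\otimes W)^{\otimes(mn+i)}\otimes(F\otimes W^*)^{\otimes i}$. Since the $z_{ab}$ are linearly independent, it is killed by $\Delta$ only if it is killed by every contraction of a factor $W$ with a factor $W^*$. So it suffices to show that an $SL(W)$-invariant tensor $t\in W^{\otimes(mn+i)}\otimes(W^*)^{\otimes i}$ with vanishing contractions is zero.

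By the first fundamental theorem for $SL(W)$ \cite{Wy}, the tensor $t$ is a linear combination of products of the identity tensor $\delta\in W\otimes W^*$ and of the volume elements of $W$ and $W^*$. A product of two volume elements of different kinds is a combination of products of copies of $\delta$. There are more factors $W$ than $W^*$, so the volume element of $W^*$ can be eliminated. As $i\ge1$, every remaining product contains $\delta$. For the standard scalar product, insertion of $\delta$ is adjoint to contraction. Hence $t$ is orthogonal to itself, and $t=0$.
\end{proof}

\begin{proposition}\label{prop:strand}
The complex $K$ is a subcomplex of the equivariant minimal free resolution $P$ of $L$, and $(P/K)_i\cong\sfA\otimes T'_i$.
\end{proposition}

\begin{proof}
The resolution $P$ can be chosen equivariant because $G$ is reductive. Identify $J_0=\Sch_{(m^n)}E$ with the part of $L$ of $F$-degree zero. This gives a map $K_0\to L$. Its composite with $\Delta$ vanishes, since $J_1\cong\Sch_{(m^n,1)}E\otimes F$ does not occur in \eqref{eq:L}. Therefore it lifts to an equivariant chain map $\psi\colon K\to P$.

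By Lemma~\ref{lm:betti}, the part of $P_i$ of $F$-degree $i$ is $T_i$, so $\psi(J_i)\subset T_i$. We show by induction that $\psi\colon J_i\to T_i$ is bijective; this is clear for $i=0$. Let $i\ge1$, and let $x\in J_i$ satisfy $\psi(x)=0$. Then $\psi(\Delta x)=0$. By induction $\psi$ is injective on $K_{i-1}$, so $\Delta x=0$, and $x=0$ by Lemma~\ref{lm:injective}. Since $J_i$ and $T_i$ have the same dimension, the induction step is complete.
\end{proof}

\section{Homology in every rank}\label{sec:duality}

In this section, $\calU$ is a weight graded wheeled operad concentrated in degree zero, and $\calD$ is its dual. We fix a finite-dimensional representation $\calS$ of a symmetric group, and let $\frg_\calU(V)$ act trivially on $\calS(V)$.

\subsection{A universal Chevalley--Eilenberg complex}\label{sec:universal}
Fix a weight $w$, and let $M=M(E,F)$ be the component of weight $w$ in
\[
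S\bigl(sF\otimes\overline{\calU}_\sfo(E)\bigr)\otimes S\bigl(\calU_\sfw(E)\bigr)\otimes\calS(E).
\]
This is a polynomial functor of $E$ and $F$ of finite degree. We take $\dim(E)=\dim(F)$ greater than this degree and than $n$. The component $M_d$ of homological degree $d$ has $F$-degree $d$. It vanishes for $d>w$, because weights are positive.

In the differential of \eqref{eq:CE}, replace the contraction by the tautological pairing $E\otimes F\to\sfA$. We obtain an equivariant $\sfA$-linear endomorphism of $\sfA\otimes M$. At a point of $\operatorname{Spec}\sfA$ given by a non-degenerate pairing, it specializes to the differential of $C_\bullet(\frg_\calU(E),\calS(E))$. Such points are dense, so its square is zero. For an equivariant $\sfA$-module $N$, we now define the cochain complex
\[
\calC(N)=\Hom_\sfA(\sfA\otimes M,N)^G,\qquad \calC^d(N)=\Hom_G(M_d,N).
\]
The functor $\calC$ is exact. We extend it to complexes by taking total complexes, so that $\calC^{d}(N_i)$ has cohomological degree $d-i$. The next two lemmas evaluate it on $R$ and on $\widetilde K$.

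\begin{lemma}\label{lm:finite}
The complex $\calC(R)$ is dual to $C^{(w)}_\bullet(\frg_\calU(V),\calS(V))$. Its subcomplex $\calC(L)$ is dual to the $\det^m$-isotypic component.
\end{lemma}

\begin{proof}
The complex in question is $M(V,V^*)$. A linear functional $\xi$ on it defines the $G$-map $M(E,F)\to R$ that sends $x$ to the function $(u,v)\mapsto\xi(M(u,v)x)$. By the Cauchy formula, this construction is a bijection for each summand $\Sch_\alpha E\otimes\Sch_\beta F$ of $M$. It respects the differentials, because $\sfA$ acts on $R$ through the pairing pulled back along $u$ and $v$. It is also $GL(V)$-equivariant, which gives the second claim.
\end{proof}

\begin{lemma}\label{lm:graphs}
There is a $GL_m$-equivariant isomorphism of complexes
\[
\calC(\widetilde K)\cong C^{(w)}_\bullet\bigl(\frg_\calD(X),\calS^*(\calD_\sfo(X))\bigr).
\]
It identifies $H^d(\calC(K))$ with the $\det^n$-isotypic component of the homology of degree $mn-d$.
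\end{lemma}

\begin{proof}
For a polynomial functor $N$ of $E$ and $F$, let $N(a,b)$ be the $\Sigma_a\times\Sigma_b$-module of its elements that are multilinear in $a$ vectors of $E$ and $b$ vectors of $F$. We call these vectors inputs and outputs, respectively. By Schur--Weyl duality,
\[
\Hom_G(M,\widetilde K)\cong\bigoplus_{a,b}M(a,b)^*\otimes_{\Sigma_a\times\Sigma_b}\widetilde K(a,b).
\]
The space $M(a,b)^*$ is spanned by collections of vertices with $a$ inputs and $b$ outputs in total. One vertex is labelled by $\calS^*$ and has no output, and the others are generators of $\calD$. The space $\widetilde K(a,b)$ is spanned by partial matchings of inputs with outputs, which come from the factor $\sfA$. The unmatched inputs are labelled by $X$ and the unmatched outputs by $sX^*$. Thus $\calC(\widetilde K)$ is spanned by labelled graphs.

Every vertex has at most one output, so the connected components of such a graph are of three kinds. First, there are rooted trees with at least one vertex, whose root is labelled by $sX^*$. Second, there are wheels and trees ending in a vertex labelled by $\calU_\sfw^*$. Third, there is the vertex labelled by $\calS^*$, with possibly trivial trees attached to its inputs. Hence $\calC(\widetilde K)$ is the part of weight $w$ of
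\[
S\bigl(sX^*\otimes\overline{\calD}_\sfo(X)\bigr)\otimes S\bigl(\calD_\sfw(X)\bigr)\otimes\calS^*\bigl(\calD_\sfo(X)\bigr).
\]
This is the space \eqref{eq:CE} for $\calD$, $X$ and the free right module $\calS^*\circ\calD_\sfo$.

It remains to compare the differentials. The transpose of the differential of $\sfA\otimes M$ applies the transpose of a structure map of $\calU$ to one vertex, creating one new input and one new output. Multiplication by the corresponding element of $\sfA$ then joins them by an edge. The vertex labelled by $\calS^*$ is left alone, since the action on $\calS(V)$ is trivial. This is the internal differential of $\calD$, as in \cite[Th.~4.1, Th.~4.15]{D}.

The operator $\Delta$ is the sum over all pairs consisting of an unmatched output and an unmatched input. It contracts their labels in $sX^*$ and $X$ and joins them by an edge. In the free wheeled operad $\calD$, joining the root of a tree to a leaf is precisely the relevant structure map. It is a partial composition if the leaf lies on another tree of the first kind, the trace if it lies on the same tree, and a module action otherwise. So $\Delta$ is the remaining part of the differential of \eqref{eq:CE}. The last assertion follows from the shift by $mn$ in the definition of $K$.
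\end{proof}

\subsection{The duality theorem}
We can now prove our main result.

\begin{theorem}\label{th:main}
Let $V=\kk^n$ and $X=s\kk^m$, where $m,n\ge1$. There is a map
\[
H^{(w)}_{mn-d}\bigl(\frg_\calD(X),\calS^*(\calD_\sfo(X))\bigr)_{\det^n}\longrightarrow
\Bigl(H^{(w)}_d\bigl(\frg_\calU(V),\calS(V)\bigr)_{\det^m}\Bigr)^* ,
\]
natural in $\calU$ and $\calS$. It is an isomorphism if $w\le m+n$, if $d<n$, or if $d>w-m$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lm:finite} and~\ref{lm:graphs}, the source and the target are $H^d(\calC(K))$ and $H^d(\calC(L))$. We take the map induced by $K\to L$. It is natural because $K$ and $L$ do not involve $\calU$ or $\calS$.

The functors $\Hom_G(M_j,-)$ are exact, and only finitely many of them are nonzero. Hence $\calC(P)\to\calC(L)$ is a quasi-isomorphism, and Proposition~\ref{prop:strand} gives an exact sequence
\begin{equation}\label{eq:les}
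H^{d-1}(\calC(P/K))\to H^d(\calC(K))\to H^d(\calC(L))\to H^d(\calC(P/K)).
\end{equation}
The complex $\calC(P/K)$ is the sum of the spaces $\Hom_G(M_j,\sfA\otimes T'_i)$, placed in degree $j-i$. Compare the $F$-degrees and use Lemma~\ref{lm:betti}: such a space vanishes unless
\[
i\ge m+1\qquad\text{and}\qquad i+n\le j\le w .
\]
So $\calC(P/K)$ is concentrated in the interval of degrees $[n,w-m-1]$. This interval is empty if $w\le m+n$, and contains neither $d-1$ nor $d$ if $d<n$ or $d>w-m$.
\end{proof}

\begin{example}
The bound $w\le m+n$ is optimal for all $m$ and $n$. Let $w=m+n+1$. The only partition with $r\ge1$ and $|\nu|\le w$ in the proof of Lemma~\ref{lm:betti} is $\nu=(w)$. By Bott's theorem, $\calC(P/K)$ is the single space
\[
\Hom_G\bigl(M_w,\ \Sch_{((m+1)^{n+1})}E\otimes\Lambda^wF\bigr).
\]
Suppose that the part of weight one in $\overline{\calU}_\sfo$ is a $w$-dimensional space of unary operations, and take $\calS(V)=V^{\otimes mn}$. Then $M_w$ contains $E^{\otimes(m+1)(n+1)}\otimes\Lambda^wF$, so this space is nonzero. Thus $\calC(K)\to\calC(L)$ is not a quasi-isomorphism.
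\end{example}

Let us spell out the result for irreducible modules and for the coefficients in \eqref{eq:groups}.

\begin{corollary}\label{cor:all}
Let $V=\kk^n$, where $n\ge1$ is arbitrary.
\begin{enumerate}
\item For a highest weight $\lambda$, choose $m\ge\max(1,\lambda_1,w-n)$, and put $X=s\kk^m$ and $\kappa=(m-\lambda_n,\dots,m-\lambda_1)$. Then, for all $d$,
\[
\Hom_{GL(V)}\bigl(H^{(w)}_d(\frg_\calU(V),\kk),V_\lambda\bigr)\cong
H^{(w)}_{mn-d}\bigl(\frg_\calD(X),\Sch_\kappa(\calD_\sfo(X))\bigr)_{\det^n}.
\]
\item Suppose that $\calU$ is graded by arity. Let $p\ge1$ and $X=s\kk^p$. Then, for all $d$ and $q$, the space $H_d(\frg_\calU(V),\Hom(V^{\otimes p},V^{\otimes q}))^{\gl(V)}$ is dual to
\[
H_{pn-d}\bigl(\frg_\calD(X),\ \Lambda^{n-1}(\calD_\sfo(X))^{\otimes p}\otimes\calD_\sfo(X)^{\otimes q}\bigr)_{\det^n}.
\]
\item Suppose that $\calU$ is graded by arity and Koszul. Then \eqref{eq:koszul} holds. The spaces in \textup{(1)} vanish unless $w=|\lambda|$, and in that case they are isomorphic to
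\[
H_{w-d}\bigl(\frg_{\calU^!}(\kk^m),\Sch_{\kappa'}(\calU^!_\sfo(\kk^m))\bigr)_{\det^n}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Representations of symmetric groups are self-dual, so we may identify $\calS^*$ with $\calS$. For (1), take $\calS=\Sch_\kappa$ and use $V_\lambda\cong\det^m\otimes(\Sch_\kappa V)^*$.

For (2), use $V^*\cong\det^{-1}\otimes\Lambda^{n-1}V$, and take $m=p$ and $\calS(V)=(\Lambda^{n-1}V)^{\otimes p}\otimes V^{\otimes q}$. The action of scalar matrices shows that both spaces are concentrated in weight $p-q$, and $p-q\le m+n$.

For (3), replace $\calD$ by $\calD^{\mathrm{diag}}$, as allowed by Section~\ref{sec:wheeled}, and apply \eqref{eq:shift}. Removing the suspension from $s\,\calU^!_\sfo(\kk^m)$ conjugates the Schur functors. It lowers the homological degree by $|\kappa|=mn-|\lambda|$ in (1), and by $p(n-1)+q$ in (2).
\end{proof}

\subsection{Applications to derivations of free Lie algebras}
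Put $\frs_n=\frg_{\Lie^\wh}(\kk^n)$. The divergence is surjective in weights less than $n$ \cite[Lemma~4.18]{D}. Filtering the Chevalley--Eilenberg complexes by the number of factors, we see that the quotient of $C_\bullet(\frs_n,\kk)$ by $C_\bullet(\SDer^+(\Lie(\kk^n)),\kk)$ is acyclic in those weights. In weight $n$ its homology is the cokernel of the divergence, placed in degree zero. Therefore
\begin{equation}\label{eq:model}
H^{(w)}_d(\SDer^+(\Lie(\kk^n)),\kk)\cong H^{(w)}_d(\frs_n,\kk)
\end{equation}
if $w<n$, and also if $w=n$ and $d\ge1$.

By a theorem of Merkulov (\cite[Th.~4.1.1]{Me}, see \cite[Ex.~4.22]{D}), the wheeled part of $\mathsf{B}^\wh(\Lie^\wh)$ is acyclic. As the operad $\Lie$ is Koszul, the wheeled operad $\Lie^\wh$ is Koszul, and its Koszul dual is $\Com$ with zero traces. Since $\frg_{\Com}(\kk^m)=L_1(m)$, Theorem~\ref{th:main} takes the following symmetric form for constant coefficients.

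\begin{corollary}\label{cor:levelrank}
Suppose that $d+e=mn$, and that $d<n$, or $e<m$, or $(d,e)=(n,m)$. Then the spaces $H_d(\frs_n,\kk)_{\det^m}$ and $H_e(L_1(m),\kk)_{\det^n}$ are dual to each other.
\end{corollary}

For $m=1$ these conditions are always met, and the homology on the dual side is known.

\begin{corollary}\label{cor:pentagon}
Let $\dim(V)=n\ge2$. The multiplicity of $\det V$ in $H_d(\SDer^+(\Lie(V)),\kk)$ is one if
\[
n=\frac{3e^2\pm e}{2}\quad\text{and}\quad d=n-e\quad\text{for some }e\ge1,
\]
and is zero otherwise.
\end{corollary}

\begin{proof}
Goncharova's theorem \cite{Go} states that, for $e\ge1$, the space $H_e(L_1(1),\kk)$ is two-dimensional, with weights $(3e^2\pm e)/2$. For $d\ge1$, the claim now follows from Corollary~\ref{cor:levelrank} and \eqref{eq:model}. For $d=0$ the multiplicity is zero, and the displayed equations have no solution with $n\ge2$.
\end{proof}

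The first classes occur for $(n,d)=(2,1),(5,3),(7,5),(12,9),(15,12)$. The first of them is represented by the derivation $\operatorname{ad}_{[x,y]}$ of \cite[Ex.~4.24]{D}.

\begin{example}
Take $V_\lambda=\Lambda^pV$ and $m=1$ in Corollary~\ref{cor:all}(3). The multiplicity of $\Lambda^pV$ in $H_{p-e}(\frs_n,\kk)$ is the dimension of the part of total degree $n$ in $H_e(L_1(1),S^{n-p}(t\kk[t]))$. The sum of these multiplicities with signs $(-1)^e$ is therefore the coefficient of $z^p$ in
\[
\prod_{k\ge1}(1-z^k)\Big/\prod_{k=1}^{n-p}(1-z^k)=\prod_{k>n-p}(1-z^k).
\]
For $n\ge3$ and $p=\lfloor n/2\rfloor+1$, this coefficient is $-1$, and $p<n$. By \eqref{eq:model}, the Lie algebra $\SDer^+(\Lie(\kk^n))$ is not Koszul in weight $\lfloor n/2\rfloor+1$. It is Koszul in weights less than $n/3$ by \cite[Cor.~4.21]{D}, so that bound has the correct order of growth.
\end{example}

For the Lie algebra of all positive derivations we get a closed formula.

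\begin{corollary}
Let $n\ge1$, let $\lambda$ be a highest weight with $\lambda_1\le1$, and put $\kappa=(1-\lambda_n,\dots,1-\lambda_1)$. The multiplicity of $V_\lambda$ in $H_d(\Der^+(\Lie(\kk^n)),\kk)$ vanishes unless $d=|\lambda|$. In that degree, it is the coefficient of $t^n$ in the Schur function $s_{\kappa'}(t,t^2,t^3,\dots)$.
\end{corollary}

\begin{proof}
Only the weight $|\lambda|\le n$ can contribute, so we may apply Corollary~\ref{cor:all}(1) to $\calU=\Lie$ with $m=1$. By \cite[Cor.~4.10]{D}, the homology of the wheeled part of $\mathsf{B}^\wh(\Lie)$ in arity $k$ and degree $j$, where $1\le j\le k$, is the irreducible $\Sigma_k$-module $(k-j+1,1^{j-1})$. Evaluation on the odd line $X$ retains only the sign representation, for which $j=k$. Hence $\calD\to\calD^{\mathrm{diag}}$ becomes a quasi-isomorphism after evaluation on $X$.

The wheeled operad $\calD^{\mathrm{diag}}$ is generated by the binary vertex, subject only to the differentials of the ternary vertices. So it corresponds under \eqref{eq:shift} to $\Com^\wh$. The dg Lie algebra $\frg_{\Com^\wh}(\kk)$ is the complex $t^2\kk[t]\partial_t\to t\kk[t]$ given by $f\partial_t\mapsto f'$, which is acyclic. Its homology with coefficients in $\Sch_{\kappa'}(t\kk[t])$ is thus $\Sch_{\kappa'}(t\kk[t])$, placed in degree zero. It remains to take the component of degree $n$ in $t$.
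\end{proof}

For instance, the multiplicity of $\Lambda^pV$ is the number of partitions of $p$ into at most $n-p$ parts. It reaches its stable value exactly when $n=2p$.

\section{Stable homology for arbitrary operads}\label{sec:stable}

In this section $\calO$ is any operad in vector spaces, $Z$ is an $\calO$-algebra, and $\calN$ is a right $\calO$-module. No grading or finiteness is assumed.

\subsection{The stable theorem}
A \emph{resolution} of $Z$ is a quasi-isomorphism of dg $\calO$-algebras $Q\to Z$ in which $Q$ is freely generated, as a graded algebra, by a non-negatively graded space. Put
\[
\LL\calN(Z)=\calN\circ_\calO Q,\qquad \LL U(Z)=\partial(\calO)\circ_\calO Q .
\]
The second object is the enveloping dg algebra of $Q$. Any two resolutions are homotopy equivalent through homotopies of the form $Q\to Q'\otimes\kk[t,dt]$ \cite{Hi}. Both constructions preserve such homotopies, so they are well defined up to quasi-isomorphism. Cyclic homology is computed by the complex of cyclic words: $HC_{\bullet-1}(U)=H_\bullet(\Cyc(sU))$.

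The homomorphisms $\rho\colon\calO(V)\to Z$ form the affine space $V^*\otimes Z$. The Lie algebra $\Der(\calO(V))$ acts on it by the polynomial vector fields $\rho\mapsto-\rho\circ D$, and hence acts by coderivations on the coalgebra $S(V^*\otimes Z)$. Explicitly, a derivation $\xi\otimes\mu(v_1,\dots,v_k)$ replaces, in all possible ways, $k$ factors $\xi_i\otimes z_i$ by the single factor
\[
-\xi_1(v_1)\cdots\xi_k(v_k)\ \xi\otimes\mu(z_1,\dots,z_k).
\]

\begin{theorem}\label{th:stable}
There is a natural map
\[
H_d\bigl(\Der(\calO(V)),S(V^*\otimes Z)\otimes\calN(V)\bigr)\to
\Bigl(S\bigl(HC_{\bullet-1}(\LL U(Z))\bigr)\otimes H_\bullet(\LL\calN(Z))\Bigr)_d .
\]
It is surjective if $\dim(V)\ge d+\dim(Z)$ and bijective if $\dim(V)>d+\dim(Z)$. For every $Z$, it is bijective in the direct limit over $V$.
\end{theorem}

\begin{proof}
We first construct a convenient resolution. Let $T$ be spanned by rooted trees whose vertices are labelled by $s\calO$ and whose leaves are labelled by $Z$. The trivial tree, vertices labelled by the unit, and vertices without inputs are all allowed. The differential either collapses an edge between two vertices, or replaces a vertex all of whose inputs are leaves by a leaf, using the algebra structure of $Z$. This is the bar complex of $Z$ over the operad obtained from $\calO$ by adjoining a new unit. It is acyclic: adding a root vertex labelled by the unit of $\calO$ is a contracting homotopy.

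Removing the root vertex gives $s^{-1}(T/Z)\cong\calO(T)$, and the induced differential on $Q=\calO(T)$ is a derivation. The projection $T\to Z$ extends to a map of dg algebras $Q\to Z$ whose cone is $T$. Thus $Q$ is a resolution of $Z$.

Let $C_\bullet$ be the Chevalley--Eilenberg complex in the statement. The subalgebra $\gl(V)$ acts semisimply on $C_\bullet$ and trivially on its homology, so we may pass to coinvariants. As in \cite[Th.~4.1]{D}, we send a chain to the sum of its complete contractions, recording each contraction as a graph. Such a graph has $d$ vertices labelled by $s\calO$, any number of leaves labelled by $Z$, and one vertex without output labelled by $\calN$. Every input is matched with an output. Let $\Gamma_\bullet$ be the span of these graphs, with the differential that collapses non-loop edges between vertices and evaluates $\calO$-vertices as in $T$. These operations correspond to the bracket and to the actions on the two coefficient modules. We thus obtain a chain map $(C_\bullet)_{\gl(V)}\to\Gamma_\bullet$, compatible with enlarging $V$.

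By the fundamental theorems of invariant theory \cite{Wy}, complete contractions identify $(V^{\otimes k}\otimes(V^*)^{\otimes k})_{\gl(V)}$ with the sum of those isotypic components of $\kk\Sigma_k$ whose diagrams have at most $\dim(V)$ rows. Hence our chain map is injective, and it is bijective in the direct limit. As a polynomial functor of $V^*$, the space $C_d$ is a summand of a sum of copies of $(V^*)^{\otimes d}\otimes S(V^*\otimes Z)$. By the Cauchy and Pieri formulas, only diagrams with at most $d+\dim(Z)$ rows occur in it. So the chain map is bijective in degrees $d\le\dim(V)-\dim(Z)$. This gives the stated range.

Finally, in each graph the component containing the $\calN$-vertex is a tree, and all other components are wheels. The trees span $\calN(T)$, with the differential of $\calN\circ_\calO Q$. A vertex on the cycle of a wheel, together with the trees attached to it, is an element of $s\,\partial(\calO)(T)=s\,\LL U(Z)$. Collapsing an edge of the cycle multiplies two consecutive such elements, and the other terms of the differential give the differential of $\LL U(Z)$. Therefore
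\[
\Gamma_\bullet\cong S\bigl(\Cyc(s\,\LL U(Z))\bigr)\otimes\LL\calN(Z),
\]
and the K\"unneth formula completes the proof.
\end{proof}

\begin{example}
Let us show that the range is optimal. Let $\calO$ be spanned by the unit and one constant $c$, so that $\calO(V)=V\oplus\kk c$ and $\Der(\calO(V))=\gl(V)\ltimes V^*$. Take $Z=\kk^r$, with $c$ acting as zero, and let $\dim(V)=n=d+r$. Define $\calN$ by $\calN(W)=\Lambda^{n+1}(\calO(W))$. Then $\LL\calN(Z)=\Lambda^{n+1}Q\simeq\Lambda^{n+1}Z=0$, so the stable homology vanishes.

In rank $n$, however, $\calN(V)=\det V$, and the ideal $V^*$ acts trivially on the coefficients. The $\gl(V)$-coinvariants of $\Lambda^jV^*\otimes S(V^*\otimes Z)\otimes\det V$ are $\Lambda^{n-j}Z$. They vanish for $j<d$ and are one-dimensional for $j=d$. By the Hochschild--Serre spectral sequence, the homology of degree $d$ is one-dimensional.
\end{example}

\subsection{Derivations with values in an ideal}
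Operads with constants are useful even if one starts from an augmented operad. Let $Z$ be generated by a finite-dimensional space $W$, and let $I$ be the kernel of the surjection $\calO(W\oplus V)\to Z$ that sends $V$ to zero.

\begin{corollary}\label{cor:ideal}
Let $\frg$ be the Lie algebra of derivations of $\calO(W\oplus V)$ with values in $I$. If $\dim(V)>d$, then
\[
H_d(\frg,\kk)\cong S\bigl(HC_{\bullet-1}(\LL U(Z))\bigr)_d .
\]
\end{corollary}

\begin{proof}
As a functor of $V$, the ideal $I$ is a Schur functor $\calI(V)$. Substituting elements of $I$ for the variables of $V$ makes $\calI$ an operad, whose constants are the relations of $Z$. The subalgebra $\frh\subset\frg$ of derivations vanishing on $W$ is $\Der(\calI(V))$, and $\frg/\frh\cong W^*\otimes\calI(V)$ as an $\frh$-module.

Let $Q'=\calI(T)$ be a resolution of the zero $\calI$-algebra. The Hochschild--Serre spectral sequence of the subalgebra $\frh$ has
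\[
E^1_{a,b}=H_b\bigl(\frh,\Lambda^a(W^*\otimes\calI(V))\bigr).
\]
For $a\ge1$ the complex $\Lambda^a(W^*\otimes Q')$ is acyclic, so $E^1_{a,b}=0$ for $b<\dim(V)$ by Theorem~\ref{th:stable}. Thus $H_d(\frg,\kk)\cong H_d(\frh,\kk)$, and the same theorem computes this space from the dg algebra $\partial(\calI)(T)$.

Now extend the differential of $Q'$ to $Q=\calO(W\oplus T)$ by making it vanish on $W$. Then $Q/Q'=Z$, so $Q$ is a resolution of $Z$. The functors $\calI(V)$ and $\calO(W\oplus V)$ differ only in their constant terms, and hence $\partial(\calI)(T)=\partial(\calO)(W\oplus T)=\LL U(Z)$.
\end{proof}

\begin{example}
For the operad of unital commutative algebras, $\LL U(Z)=Q\simeq Z$. Let $\operatorname{Spec}Z$ be any closed subscheme of $\mathbb{A}^k\subset\mathbb{A}^{k+n}$. In degrees less than $n$, the homology of the Lie algebra of polynomial vector fields on $\mathbb{A}^{k+n}$ that vanish on $\operatorname{Spec}Z$ is therefore $S(HC_{\bullet-1}(Z))$.
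\end{example}

\section{Discussion of results and perspectives}\label{sec:discussion}

\subsection{The remaining hypotheses}
Theorem~\ref{th:main} holds in every rank but uses a weight grading, while Theorem~\ref{th:stable} holds for every operad but only stably. We do not have a statement that removes both restrictions at once. Such a statement would in particular describe the unstable homology of $\gl_n(A)$ for every associative algebra $A$.

\subsection{Ranges independent of the weight}
One would like to know whether, for the Lie operad, the stable description of $H_d$ holds in all weights simultaneously once $n$ is large compared with $d$. In degree one this is predicted by Morita's conjecture on the abelianization of $\Der^+(\Lie(V))$; see \cite{Mo}. We do not prove it. For $\frs_n$, our theorem converts the question exactly into one about vector fields: the homology of degree $d$ and weight $w$ is computed by the homology of $L_1(m)$ of degree $w-d$, with coefficients in Schur functors of the maximal ideal. What is missing is a vanishing theorem for that homology in degrees close to the weight.

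\end{document}
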